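\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\nil}{nil}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Br}{\mathrm{Br}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{introA}{Theorem \ref{Main}}
\newtheorem*{introB}{Theorem \ref{TwoTilts}}
\newtheorem*{introC}{Theorem \ref{Sharp}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{Bounded t-structures for wild preprojective algebras}
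\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Torsion classes of a preprojective algebra give t-structures on its derived category of nilpotent modules, and the reflection functors give an action of the braid group on the set of all t-structures. We determine how far an arbitrary bounded t-structure can be from these examples. For every connected graph which is neither Dynkin nor affine, we show that every bounded t-structure is obtained from the standard one by two tilts, a braid and a shift. No finiteness condition is placed on the heart. We also give counterexamples showing that one tilt does not suffice in general, and that in affine type no bound independent of the rank is possible.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper describes the bounded t-structures attached to a preprojective algebra of wild type. We first recall the objects involved and what is known in Dynkin and affine type. We then explain what changes in wild type and state our results.

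\subsection{Torsion classes, hearts, tilts}
Let $k$ be an algebraically closed field, and let $\Gamma$ be a finite connected graph which has no loops and is not Dynkin. Multiple edges are allowed. We call $\Gamma$ \newword{wild} if it is not affine. Let $\Lambda$ be the preprojective algebra of $\Gamma$ and let $S_i$ be the simple module at the vertex $i$. Write $\nil\Lambda$ for the category of finite dimensional modules whose composition factors are among the $S_i$. Let $\cD$ be the subcategory of the derived category of $\Lambda$ consisting of complexes with total cohomology in $\nil\Lambda$.

By a \newword{heart} we mean the heart of a bounded t-structure on $\cD$; it determines the t-structure. For a heart $\cH$, let $\cH[p,q]$ be the extension closure of $\cH[p],\dots,\cH[q]$. If $(\cT,\cF)$ is a torsion pair in $\cH$, then the extension closures
\[ \langle \cF[1],\cT\rangle \qquad\text{and}\qquad \langle \cF,\cT[-1]\rangle \]
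are hearts \cite{HRS}. We call them the \newword{upward tilt} of $\cH$ at $\cF$ and the \newword{downward tilt} of $\cH$ at $\cT$. The upward tilts of $\cH$ are exactly the hearts contained in $\cH[0,1]$; see \cite[Lemma 1.1.2]{Pol}.

The derived reflection functors $T_i$ are autoequivalences of $\cD$ satisfying the braid relations. Let $\Br$ be the group they generate. We call the hearts $g(\nil\Lambda)$, for $g\in\Br$, \newword{reachable}.

\subsection{Dynkin and affine type}
For a Dynkin graph one replaces $\cD$ by the corresponding $2$-Calabi--Yau category. There the picture is complete. Mizuno \cite{Miz} showed that torsion classes correspond to elements of the Weyl group, and Brav and Thomas \cite{BT} showed that the braid group acts faithfully. Hara and Wemyss \cite{HW} proved that every heart is a shift of a reachable one, and that every object without negative self-extensions lies in a heart. See also \cite{BDL} for spherical objects.

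In affine type $A$, spherical objects were classified by Ishii and Uehara \cite{IU}. Shimpi \cite{Shi} has described the hearts which are a single tilt of the standard heart in affine type.

\subsection{Motivation for studying the wild case}
Dana, Speyer and Thomas \cite{DST} study torsion classes of $\Lambda$ as a way to enlarge the weak order of an infinite Coxeter group. They prove that the reflection functors carry every real brick to a simple module. The lattice of torsion classes of $\nil\Lambda$ is a single interval in the poset of all bounded t-structures, and the reflection functors act on this larger poset. One would therefore like to know how much of it is accounted for by torsion classes and braids. We are not aware of an earlier answer for general wild graphs.

\subsection{Difficulties of the wild case}
In Dynkin type, one shortens the objects of an unknown heart by tilting at the torsion-free class generated by their extreme cohomology modules. In infinite type this class usually contains infinitely many bricks, and the tilt is no longer reachable. A second difficulty is that the unknown heart need not be noetherian or artinian, so one cannot argue by induction from its simple objects. Infinitely many objects have to be shortened by a single braid.

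\subsection{Results}
Our main theorem is the following.

\begin{introA}
Let $\Gamma$ be wild. For every heart $\cA$ there are a reachable heart $\cH$ and an integer $s$ such that $\cA\subseteq\cH[s,s+2]$.
\end{introA}

In other words, one braid puts the cohomology of all objects of $\cA$ into three consecutive degrees. The number three does not depend on $\Gamma$. This gives a list, with repetitions, of all bounded t-structures.

\begin{introB}
Let $\Gamma$ be wild. The hearts in $\cD$ are exactly the categories $g(\cA)[s]$, where $g\in\Br$, $s\in\mathbb Z$, and $\cA$ is a tilt of a tilt of $\nil\Lambda$.
\end{introB}

The second tilt cannot be dispensed with.

\begin{introC}
Suppose that $\Gamma$ has two disjoint connected non-Dynkin subdiagrams with no edge between them. Then some heart is not a shift of a tilt of any reachable heart.
\end{introC}

Wildness is also necessary: in type $\widetilde A_n$ there are hearts requiring at least $n$ tilts (Section~\ref{sec:affine}). We do not classify hearts in affine type, and we do not determine all the wild graphs for which one tilt suffices.

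To prove Theorem~\ref{Main}, we minimize a weighted dimension of one cohomology module of one object. At the minimum, this module restricts the supports of the cohomology modules of \emph{all} objects of $\cA$. We use this to remove vertices from the support one at a time.

Two ideas are borrowed. Testing extreme cohomology against simple modules is the method of \cite{BT,HW,IU}. Projecting the class of an extreme layer orthogonally to a Dynkin subdiagram, and comparing the result with classes of subobjects, is modelled on the harmonic heights in OpenAI's proof of the $K(\pi,1)$ conjecture \cite{OAI}. There too, null vectors need separate treatment. That paper works with the braid orbit of a fixed family of objects, and we use none of its theorems.

\section{Background on root systems}

Let $V$ be the real vector space with basis $\alpha_i$, for $i\in\Gamma$. It carries the symmetric form with $(\alpha_i,\alpha_i)=2$ and with $-(\alpha_i,\alpha_j)$ the number of edges between $i$ and $j$, for $i\neq j$. Let $W$ be the Weyl group. We identify a set $I$ of vertices with the full subdiagram on it. We write $V_I$ for the span of the $\alpha_i$ with $i\in I$, and $W_I$ for the parabolic subgroup. Let $\partial I$ be the set of vertices outside $I$ adjacent to $I$, and put $\overline I=I\cup\partial I$. We call $I$ \newword{Dynkin} if all its components are.

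A vector $v$ has \newword{constant sign} if either $wv\ge0$ for all $w\in W$, or $wv\le 0$ for all $w\in W$. We use the following facts from \cite[Chapters 3--5]{Kac}.

\begin{itemize}
\item[(R1)] Let $C$ be an indecomposable symmetric generalized Cartan matrix, and let $v\geq 0$ be nonzero with $Cv\ge0$. If $Cv\ne0$, then $C$ is Dynkin. If $Cv=0$, then $C$ is affine.
\item[(R2)] A Dynkin Cartan matrix is positive definite, and its inverse has nonnegative entries.
\item[(R3)] If $\beta$ and $\gamma$ are real roots with $(\beta,\gamma)>0$, then $\beta-\gamma$ is a root or zero.
\item[(R4)] Imaginary roots have constant sign. So does every $v\ge0$ with $(\alpha_i,v)\le0$ for all $i$.
\end{itemize}

\section{Background from representation theory}

\subsection{The derived category}
For the facts in this subsection, see \cite{IR}, \cite[Chapter III]{BIRS} and \cite[Section 5]{BKT}. The category $\cD$ has finite dimensional $\Hom$ spaces and is $2$-Calabi--Yau, meaning that $\Hom(X,Y)\cong\Hom(Y,X[2])^*$. Its Grothendieck group is the root lattice, and its Euler form is $(-,-)$. Inside pairings, we write an object in place of its class. For $M$ and $N$ in a common heart,
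\begin{equation}\label{Euler}
(M,N)=\dim\Hom(M,N)-\dim\Ext^1(M,N)+\dim\Hom(N,M).
\end{equation}
We call $X$ and $Y$ \newword{orthogonal} if $\Hom(X,Y[r])=0$ for all $r$. This relation is symmetric.

The functor $T_i$ is the derived tensor product with the ideal $\Lambda(1-e_i)\Lambda$. It is an autoequivalence of the whole derived category of $\Lambda$, it preserves $\cD$, and it acts on $V$ by the reflection $s_i$. The hearts $T_i(\nil\Lambda)$ and $T_i^{-1}(\nil\Lambda)$ are the upward and downward tilts at the class of direct sums of copies of $S_i$.

We regard a reachable heart $\cH=g(\nil\Lambda)$ as coming with the labelling $i\mapsto g(S_i)$ of its simple objects. When working with $\cH$, we write $S_i$ for these objects and $\alpha_i$ for their classes. The \newword{support} of an object of $\cH$ is the set of labels of its composition factors, and $\cH_I$ is the category of objects supported in $I$. An object whose support avoids $\overline I$ is orthogonal to $\cH_I$.

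Vector space duality gives a contravariant autoequivalence of $\cD$. It preserves $\nil\Lambda$ and exchanges upward and downward tilts, so it permutes the reachable hearts. Each statement below therefore has a dual.

\subsection{Layers}
Fix a reachable heart $\cH$. The \newword{layer} of $X$ at \newword{level} $n$ is its cohomology object $H_n(X)=H^{-n}_{\cH}(X)$. Thus $\cH[p,q]$ consists of the objects whose layers vanish outside levels $p,\dots,q$.

\begin{lem}\label{Layers}
Let $X,Y\in\cD$ and $N\in\cH$.
\begin{enumerate}
\item If the layers of $X$ vanish below $p$ and those of $Y$ vanish above $q$, then $\Hom(X,Y[p-q])=\Hom(H_p(X),H_q(Y))$.
\item If $N$ is orthogonal to the layers of $X$ below $p$, then every map $H_p(X)\to N$ is induced by a map $X\to N[p]$. If $N$ is orthogonal to the layers of $Y$ above $q$, then every map $N\to H_q(Y)$ is induced by a map $N[q]\to Y$.
\item If $\Hom(X,Y[r])=0$ for all $r<0$, then $\Ext^1(H_p(X),H_q(Y))=0$ whenever $q\ge p+2$.
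\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) follow from the truncation triangles. For (3) we use, as in \cite{IU}, the functorial spectral sequence
\begin{equation}\label{SS}
E_2^{c,d}=\bigoplus_{p-q=d}\Ext^c(H_p(X),H_q(Y))\ \Longrightarrow\ \Hom(X,Y[c+d]).
\end{equation}
Only the columns $c=0,1,2$ are nonzero, so the column $c=1$ survives.
\end{proof}

Let $(\cT,\cF)$ be a torsion pair in $\cH$, and write $tM$ and $fM$ for the torsion and torsion-free parts of $M$. The layers $H_n^+$ and $H_n^-$ for the upward and downward tilts fit in short exact sequences
\begin{align}
0\to (fH_{n+1}(X))[1]\to H_n^+(X)&\to tH_n(X)\to0, \label{Up}\\
0\to fH_n(X)\to H_n^-(X)&\to (tH_{n-1}(X))[-1]\to0. \label{Down}
\end{align}

We say that $g(\nil\Lambda)$ and $gh(\nil\Lambda)$ are \newword{$I$-related} if $h$ lies in the group generated by the $T_i$ with $i\in I$. Applying \eqref{Up} and \eqref{Down} to one generator at a time shows that the class of each layer changes by an element of $V_I$. Hence, for $j\notin I$, \emph{the multiplicity of the vertex $j$ in each layer of each object is the same for $I$-related hearts}. The triangulated subcategory generated by $\cH_I$ is also the same, and so are the simple objects with labels outside $\overline I$.

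\subsection{Tilts along a Dynkin subdiagram}
The first lemma is well known; compare \cite{Miz}.

\begin{lem}\label{DynkinTilt}
Let $J$ be Dynkin. The upward tilt of $\cH$ at a torsion-free class $\cF\subseteq\cH_J$ is reachable and $J$-related to $\cH$. So is the downward tilt at a torsion class contained in $\cH_J$.
\end{lem}

\begin{proof}
If $\cF\ne0$, it contains a simple object $S_{j_1}$. Tilt upward at $S_{j_1}$. The desired heart is the upward tilt of the new heart at $\{F\in\cF:\Hom(F,S_{j_1})=0\}$, and we repeat. The simple objects used all lie in $\cF$. So their classes $\alpha_{j_1},s_{j_1}\alpha_{j_2},\dots$ are positive, and the word $s_{j_1}s_{j_2}\cdots$ is reduced. Since $W_J$ is finite, the process stops. The second statement is dual.
\end{proof}

\begin{lem}\label{Clear}
Let $J$ be Dynkin and let $\cP$ be a collection of objects of $\cH$. Let $\cT$ be the smallest torsion class containing all quotients of members of $\cP$ which lie in $\cH_J$, and let $\cH'$ be the downward tilt at $\cT$.
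\begin{enumerate}
\item For $P\in\cP$, the object $fP$ has no nonzero map to $\cH'_J$.
\item Let $M\in\cH$. If $\Hom(P,N)=0$ for all $P\in\cP$ and all $N\subseteq M$ in $\cH_J$, then $tM=0$.
\end{enumerate}
\end{lem}

\begin{proof}
An object of $\cH_J'$ is an extension of an object $T[-1]$ by an object $F\in\cF\cap\cH_J$. We have $\Hom(fP,T[-1])=0$. The image of a map $fP\to F$ lies in both $\cT$ and $\cF$, so it is zero. This proves (1). For (2), every nonzero object of $\cT$ lies in $\cH_J$ and receives a nonzero map from a member of $\cP$.
\end{proof}

We refer to this tilt as \newword{clearing $\cP$ along $J$}.

\section{Minimal weights}\label{sec:weights}

In this section we fix a set of vertices $I$, an object $E$, an integer $\ell$, and a nonempty set $\fS$ of reachable hearts. We assume that, for each heart in $\fS$, the supports of the layers of $E$ above $\ell$ avoid $\overline I$.

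For $\cH\in\fS$, let $\rho\in V^*$ take the value $1$ on each simple object of $\cH$. A \newword{weight} for $\cH$ is a functional
\[ \theta=\rho-(\beta,-),\qquad \beta=\sum_{i\in I}\beta_i\alpha_i,\quad \beta_i\ge0, \]
such that $\theta(\alpha_i)\ge0$ for all $i$. Put $J(\theta)=\{i:\theta(\alpha_i)=0\}$. For $j\in J(\theta)$ we have $(\beta,\alpha_j)=1$, so $j\in I$ and $\beta_j>0$. Applying (R1) to the restriction of $\beta$ to each component of $J(\theta)$ shows that $J(\theta)$ is Dynkin.

We call a pair $(\cH,\theta)$ \newword{minimal} if it minimizes $\theta(H_\ell(E))$ and, subject to this, minimizes $|J(\theta)|$.

\begin{lem}\label{Exist}
Minimal pairs exist. If $(\cH,\theta)$ is minimal and $\cH'\in\fS$ is $J(\theta)$-related to $\cH$, then $(\cH',\theta)$ is minimal.
\end{lem}

\begin{proof}
The coordinates $(\beta_i)$ range over a nonempty rational polyhedron in $\RR_{\ge0}^I$ which does not depend on $\cH$. For each $\cH$, the function $\theta(H_\ell(E))$ on this polyhedron is nonnegative and affine linear, with integer coefficients. It therefore attains its minimum at a vertex. These minima have a common denominator, so one of them is smallest.

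The simple classes of $\cH'$ are $w\alpha_i$ for some $w\in W_{J(\theta)}$, and $\theta=w\theta=w\rho-(w\beta,-)$. So $\theta$ is a weight for $\cH'$, with the same set $J(\theta)$. The class of $H_\ell(E)$ changes by an element of $V_{J(\theta)}$, on which $\theta$ vanishes.
\end{proof}

The next proposition is our main tool.

\begin{prop}\label{Key}
Let $(\cH,\theta)$ be minimal and put $J=J(\theta)$. Suppose that $\fS$ contains every upward tilt of $\cH$ at a torsion-free class in $\cH_J$. Write $H_\ell(E)=A\oplus A^\circ$, where the support of $A^\circ$ avoids $\overline I$; we allow $A^\circ=0$. Let $a$ be the projection of $[A]$ along $V_J$ onto the orthogonal complement of $V_J$. Then:
\begin{enumerate}
\item We have $a\ge0$, and $(\alpha_i,a)\le0$ for all $i\in I$.
\item For every nonzero $\gamma\in V_J$, there is $A'\subseteq A$ with $A/A'\in\cH_J$ and $(\gamma,A')<0$.
\item Suppose that $P\in\cH$ has no nonzero map to $\cH_J$ and that $\Ext^1(P,A)=0$. Then $(P,a)\ge0$. If $(P,a)=0$, then $P$ is orthogonal to $A$ and to $\cH_J$.
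\end{enumerate}
\end{prop}

\begin{proof}
(1) For $i\notin J$, let $\gamma_i$ be the projection of $\alpha_i$. By (R2) we have $\gamma_i\ge0$, and hence $a\ge0$. If $i\in J$, then $(\alpha_i,a)=0$. If $i\in I\setminus J$, then $\theta-\epsilon(\gamma_i,-)$ is a weight for $\cH$ when $\epsilon>0$ is small. Its value on $H_\ell(E)$ differs from that of $\theta$ by $-\epsilon(\gamma_i,A)=-\epsilon(\alpha_i,a)$, which must be nonnegative.

(2) Let $\cF$ consist of those $N\in\cH_J$ such that $(\gamma,N')>0$ for every nonzero $N'\subseteq N$. This is a torsion-free class. Let $\cH'\in\fS$ be the upward tilt at $\cF$. Its simple classes are $w\alpha_i$, with $w\in W_J$.

If $N\in\cH_J$ and $(\gamma,N)>0$, then a smallest quotient of $N$ maximizing $(\gamma,-)$ is a nonzero object of $\cF$. Hence $(\gamma,-)\le0$ on the torsion objects of $\cH_J$, and therefore on $\cH'_J$. For small $\epsilon>0$, it follows that
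\[ \theta'=\theta-\epsilon(\gamma,-)=w\rho-(w\beta+\epsilon\gamma,-) \]
is nonnegative on $w\alpha_i$ for $i\in J$ and positive on $w\alpha_i$ for $i\notin J$. The coordinates of $w\beta+\epsilon\gamma$ in the basis $w\alpha_i$ are nonnegative, since $\beta_j>0$ for $j\in J$. So $\theta'$ is a weight for $\cH'$.

Because $(\gamma,\gamma)>0$, the functional $\theta'$ does not vanish on $V_J$, and so $J(\theta')\subsetneq J$. By minimality, the value of the pair $(\cH',\theta')$ is strictly larger than that of $(\cH,\theta)$. By \eqref{Up}, the new layer at level $\ell$ is $tA\oplus A^\circ$, so the difference of the values is $-\epsilon(\gamma,tA)$. Take $A'=tA$.

(3) Let $\gamma$ be the orthogonal projection of $[P]$ to $V_J$. Let $A'\subseteq A$ have quotient in $\cH_J$. Since $\Hom(P,A/A')=0$, the space $\Ext^1(P,A')$ injects into $\Ext^1(P,A)=0$. As $[A']-a\in V_J$, equation \eqref{Euler} gives
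\[ 0\le\dim\Hom(P,A')+\dim\Hom(A',P)=(P,A')=(P,a)+(\gamma,A'). \]
If $\gamma=0$, this says $(P,a)\ge0$. If $\gamma\ne0$, then (2) gives $(P,a)>0$.

Now suppose $(P,a)=0$. Then $\gamma=0$, and the display shows that $P$ is orthogonal to every such $A'$, including $A$. Fix $j\in J$, and let $\omega\in V_J$ satisfy $(\omega,\alpha_i)=\delta_{ij}$ for $i\in J$. Applying (2) to $\omega$ and to $-\omega$ gives two such subobjects containing $S_j$ with different multiplicities. So $S_j$ is a composition factor of some $A/A'$. It is therefore the quotient of two nested subobjects which are both orthogonal to $P$, and so $P$ is orthogonal to $S_j$.
\end{proof}

\section{Proofs of the main theorems}

Throughout this section, $\Gamma$ is wild and $\cA$ is a heart.

\subsection{An object which cannot be reversed}
Call a nonzero object \newword{reversible} if it lies in $\cH[p]\cap\cH'[p-1]$ for some integer $p$ and some reachable hearts $\cH$ and $\cH'$. The class of a reversible object does not have constant sign. In particular it is neither zero nor an imaginary root.

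\begin{prop}\label{Irreversible}
Some nonzero object of $\cA$ is not reversible.
\end{prop}

\begin{proof}
Suppose that all are reversible. We show that the form on $V$ is positive definite, which is a contradiction.

\emph{Step 1: The class of a brick in $\cA$ is a real root.}
Up to a braid and a shift, such a brick is a brick $B\in\nil\Lambda$. We argue as in \cite[Section 4]{DST}. If $B$ is not simple, then no $S_i$ is both a submodule and a quotient of $B$. So one of $T_i^{\pm1}(B)$ is a brick in $\nil\Lambda$, of class $s_i[B]$. We do this as long as some $i$ has $(\alpha_i,B)>0$, lowering the dimension each time. We end at a simple module or at a class pairing nonpositively with every $\alpha_i$. The latter is excluded by (R4).

\emph{Step 2: There is no infinite sequence of objects of $\cA$ whose classes $\beta_1,\beta_2,\dots$ are real roots, with each difference $\beta_m-\beta_n$, for $m\ne n$, equal up to sign to the class of a nonzero object of $\cA$.}
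Suppose there is. Neither $\beta_m+\beta_n$ nor $\beta_m-\beta_n$ is zero or an imaginary root. By (R3), this forces $(\beta_m,\beta_n)\in\{-1,0,1\}$ for $m\ne n$. Choose finitely many terms with the same span as the whole sequence. Two other terms $\beta_m$ and $\beta_n$ have the same pairings with all the chosen ones. Then $\beta_m-\beta_n$ is isotropic, so $(\beta_m,\beta_n)=2$, a contradiction.

\emph{Step 3: Every nonzero $M\in\cA$ has a simple subobject.}
Choose a nonzero $Y\subseteq M$ with $\dim\End(Y)$ minimal. Suppose $Y$ has a nonzero noninvertible endomorphism, with image $Y'$. Composing with $Y\twoheadrightarrow Y'$ and $Y'\hookrightarrow Y$ embeds $\End(Y')$ in $\End(Y)$ as a subspace missing the identity. This contradicts minimality, so $Y$ is a brick. Thus every nonzero object has a brick subobject. If $M$ had no simple subobject, we would get an infinite strictly descending chain of bricks, contrary to Steps 1 and 2.

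\emph{Step 4: The Gram matrix of the simple objects of $\cA$ is positive definite.}
Its diagonal entries are $2$ by Step 1, and its other entries are nonpositive by \eqref{Euler}. Start with the class $\beta$ of a simple object. While some simple $S$ has $(\beta,S)<0$, replace $\beta$ by $\beta+[S]$. This is the class of a nonzero object, so it is a real root by (R3). By Step 2 the process stops.

The final $\beta$ is a positive combination of a finite connected set of simple objects. It pairs nonnegatively with every simple object, and $(\beta,\beta)>0$. So this set is a whole connected component of the Gram matrix, and it is Dynkin by (R1). This proves the claim. In particular, the classes of the simple objects are linearly independent and finite in number.

\emph{Step 5: Every $M\in\cA$ has finite length.}
Let $X\subseteq M$ have finite length $L$. By Step 4 and \eqref{Euler}, there are constants $c,c'>0$ independent of $X$ such that
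\[ cL^2\le(X,X)\le2\dim\End(X)\le2\dim\Hom(X,M)\le c'L. \]
So $L$ is bounded. By Step 3, a subobject of maximal finite length equals $M$.

The classes of the simple objects therefore span $V$, and the form is positive definite.
\end{proof}

\subsection{Removing one vertex from the lowest layer}
The finitely many simple modules lie in $\cA[p,q]$ for some $p$ and $q$. So the layers of objects of $\cA$ with respect to $\nil\Lambda$ lie in a fixed finite range of levels. Choose $m\ge0$ minimal such that, after shifting $\cA$, some reachable heart $\cH$ satisfies
\[ \cA\subseteq\cH[0,m]. \]
Fix such a shift, and call the reachable hearts with this property \newword{admissible}. \emph{We assume that $m\ge3$ and will derive a contradiction.}

For admissible $\cH$, we say that a vertex \newword{occurs at level $n$} if it is in the support of $H_n(X)$ for some $X\in\cA$. Let $\Sigma(\cH)$ be the set of vertices occurring at level $0$. Duality, followed by a shift, exchanges the levels $n$ and $m-n$.

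\begin{prop}\label{First}
After possibly replacing $\cA$ by its dual, there is an admissible heart $\cH$ with $\Sigma(\cH)\ne\Gamma$.
\end{prop}

\begin{proof}
Let $E\in\cA$ be nonzero and not reversible. Choose an admissible heart for which $E$ lies in levels $p,\dots,\ell$, with $\ell-p$ as small as possible. If $\ell\le1$, then $m-p\ge2$. So, dualizing if necessary, we may assume $\ell\ge2$.

Put $p'=\min(p,\ell-1)$, and let $\fS$ be the set of admissible $\cH$ with $E\in\cH[p',\ell]$. For each of these, $H_\ell(E)\ne0$. Indeed, otherwise we would contradict the choice of $\ell-p$ if $p<\ell$, and $E$ would be reversible if $p=\ell$.

Apply Section~\ref{sec:weights} with $I=\Gamma$. Let $(\cH,\theta)$ be minimal and put $J=J(\theta)$. Let $\cP$ consist of $H_{p'}(E)$ and the objects $H_0(X)$ for $X\in\cA$. There are no negative extensions between objects of $\cA$. So by Lemma~\ref{Layers}(1), members of $\cP$ have no nonzero map to $H_\ell(E)$, or to $H_m(Y)$ for $Y\in\cA$. Clear $\cP$ along $J$. By Lemma~\ref{Clear}(2) and \eqref{Down}, the new heart lies in $\fS$. By Lemmas~\ref{Clear}(1) and~\ref{Exist}, we may thus assume that members of $\cP$ have no nonzero map to $\cH_J$.

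Now \eqref{Up} shows that every upward tilt at a torsion-free class in $\cH_J$ lies in $\fS$. So Proposition~\ref{Key} applies to $A=H_\ell(E)$.

We have $a\ne0$. Otherwise $A$ would be a nonzero object of $\cH_J$, and Proposition~\ref{Key}(2) would fail for the $\gamma\in V_J$ with $(\gamma,\alpha_j)=1$ for all $j\in J$. Since $\Gamma$ is wild, Proposition~\ref{Key}(1) and (R1) give a vertex $j$ with $(\alpha_j,a)<0$. For $X\in\cA$, Lemma~\ref{Layers}(3) gives $\Ext^1(H_0(X),A)=0$, so $(H_0(X),a)\ge0$ by Proposition~\ref{Key}(3). As $(\alpha_i,a)\le0$ for all $i$, the vertex $j$ is not in the support of $H_0(X)$.
\end{proof}

\subsection{Removing further vertices}

\begin{prop}\label{Further}
Let $\cH_0$ be admissible, with $\Sigma_0=\Sigma(\cH_0)\ne\Gamma$. There is an admissible heart, $\Sigma_0$-related to $\cH_0$, for which some vertex occurs at no level other than $1$.
\end{prop}

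\begin{proof}
Among the admissible hearts which are $\Sigma_0$-related to $\cH_0$, choose $\cH_1$ with $\Sigma=\Sigma(\cH_1)$ as small as possible. Note that $\Sigma\subseteq\Sigma_0$.

Suppose $\Sigma$ were Dynkin. Clear $\{H_0(X):X\in\cA\}$ along $\Sigma$. By Lemmas~\ref{Layers}(1) and~\ref{Clear}(2), and by \eqref{Down}, this gives a reachable heart $\cH$ with $\cA\subseteq\cH[1,m]$. That contradicts the minimality of $m$. So $\Sigma$ has a component $I$ which is not Dynkin. The set $\partial I$ is nonempty and disjoint from $\Sigma$. It suffices to show that no vertex of $\partial I$ occurs at a level $\ge2$ for $\cH_1$. Suppose that one does.

\emph{Step 1: Choosing a minimal pair.}
Consider objects $E\in\cD$, admissible hearts $\cH$ which are $I$-related to $\cH_1$, and integers $\ell$, such that:
\begin{itemize}
\item[(i)] $\Hom(X,E[r])=0$ for all $X\in\cA$ and $r<0$;
\item[(ii)] the support of some layer of $E$ at a level $\ge2$ meets $\partial I$;
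\item[(iii)] the supports of the layers of $E$ above $\ell$ avoid $\overline I$.
\end{itemize}
Condition (ii) does not depend on the choice of $\cH$. By assumption there is such a triple with $E\in\cA$ and $\ell=m$. Choose one with $\ell$ minimal, so that $2\le\ell\le m$. Fix this $E$ and $\ell$, and let $\fS$ be the set of hearts completing them to such a triple. Let $(\cH,\theta)$ be a minimal pair, and put $J=J(\theta)$.

\emph{Step 2: Clearing the low layers.}
Let $0\le p\le\ell-2$. Suppose that, for all $X\in\cA$, the layers of $X$ below $p$ are orthogonal to $\cH_J$. This is vacuous for $p=0$. We will arrange that it holds with $p+1$ in place of $p$.

Let $N\in\cH_J$ be a subobject of $H_\ell(E)$, let $X\in\cA$, and let $\phi:H_p(X)\to N$ be a map. By Lemma~\ref{Layers}(2), there is a map $X\to N[p]\to E[p-\ell]$ inducing $\phi$ at level $p$. By (i), $\phi=0$. The same holds if $N$ is a subobject of $H_m(Y)$ with $Y\in\cA$.

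Now clear $\{H_p(X):X\in\cA\}$ along $J$. By Lemma~\ref{Clear}(2) and \eqref{Down}, the new heart lies in $\fS$, and the layers below $p$ of objects of $\cA$ are unchanged. By Lemma~\ref{Exist} we may replace $\cH$ by this heart. Then for all $X\in\cA$ and $n\le p$, the layer $P=H_n(X)$ satisfies
\begin{equation}\label{Low}
\Hom(P,\cH_J)=0\qquad\text{and}\qquad\Ext^1(P,H_\ell(E))=0,
\end{equation}
by Lemmas~\ref{Clear}(1) and~\ref{Layers}(3). The case $n=0$, together with \eqref{Up}, shows that upward tilts at torsion-free classes in $\cH_J$ lie in $\fS$. So Proposition~\ref{Key} applies.

Apply it first to $A=H_\ell(E)$. Each $H_0(X)$ is supported in $\Sigma$, so its part supported in $I$ is a direct summand $P$, and $(P,a)\ge0$. If some $i\in I$ had $(\alpha_i,a)<0$, then $i$ would be missing from every such $P$. We would get $\Sigma(\cH)\subsetneq\Sigma$, contrary to the choice of $\Sigma$. So $(\alpha_i,a)=0$ for all $i\in I$.

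Let $a_I$ be the part of $a$ supported in $I$, and let $C_I$ be the Cartan matrix of $I$. Then $a_I\ge0$ and $C_Ia_I\ge0$. Moreover $C_Ia_I\ne0$ if $a$ has a nonzero coordinate in $\partial I$. As $I$ is not Dynkin, (R1) shows that it has no such coordinate. The vectors $a$ and $[H_\ell(E)]$ agree outside $J$, so the support of $H_\ell(E)$ avoids $\partial I$. Hence
\[ H_\ell(E)=A\oplus A^\circ,\qquad A\in\cH_I, \]
where the support of $A^\circ$ avoids $\overline I$.

Apply Proposition~\ref{Key} again, to this summand $A$. The projection of its class is $a_I$, which pairs nonpositively with \emph{every} $\alpha_i$. By part (3), every $P$ satisfying \eqref{Low} is orthogonal to $A$ and to $\cH_J$. This completes the inductive step.

After the step $p=\ell-2$, we have a heart in $\fS$ and a decomposition of $H_\ell(E)$ as above, such that $A$ is orthogonal to $H_n(X)$ for all $X\in\cA$ and all $n\le\ell-2$.

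\emph{Step 3: Removing $A$.}
By (iii) and Lemma~\ref{Layers}(2), the inclusion of $A$ in $H_\ell(E)$ is induced by a map $A[\ell]\to E$. Let $E'$ be its cone. The layers of $E'$ are those of $E$, except that $H_\ell(E')=A^\circ$. So $E'$ satisfies (ii), and it satisfies (iii) with $\ell-1$ in place of $\ell$.

To verify (i) for $E'$, it is enough to show that
\[ \Hom(X,A[\ell][s])\longrightarrow\Hom(X,E[s]) \]
is injective for $X\in\cA$ and $s\le0$. Compare the spectral sequences \eqref{SS} for the two sides. The terms contributing to the left side are $\Ext^c(H_n(X),A)$ with $c+n-\ell=s$. By Step 2 they vanish unless $n\ge\ell-1$, so only $c=0$ and $c=1$ contribute. The map on $E_2$ pages is injective, because $A$ is a summand of $H_\ell(E)$. No differential ends in the columns $c=0,1$. So the map is injective on associated graded spaces, and hence injective.

The object $E'$ contradicts the minimality of $\ell$.
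\end{proof}

\subsection{Proof of Theorem~\ref{Main}}
We restate the theorem.

\begin{thm}\label{Main}
Let $\Gamma$ be wild. For every heart $\cA$ there are a reachable heart $\cH$ and an integer $s$ such that $\cA\subseteq\cH[s,s+2]$.
\end{thm}

\begin{proof}
Suppose that $m\ge3$. By Propositions~\ref{First} and~\ref{Further}, after possibly dualizing, there is an admissible heart for which some vertex $j$ occurs at no level other than $1$. In particular $j$ does not occur at level $m$. So the dual of Proposition~\ref{Further} applies, and it changes the heart using only vertices other than $j$. We obtain an admissible heart $\cH$ and a vertex $j'$ such that $j$ occurs at no level other than $1$, and $j'$ occurs at no level other than $m-1$.

Take a shortest path in $\Gamma$ from $j$ to $j'$. Putting $k$ at its vertices, identity maps along it, and zero maps elsewhere defines a uniserial $\Lambda$-module. Let $M$ be the corresponding object of $\cH$. It has top $S_j$ and socle $S_{j'}$.

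Truncate $M$ with respect to $\cA$. This gives a triangle $M'\to M\to M''$, where $M'$ is built from the $\cA[r]$ with $r\ge-1$, and $M''$ is built from the $\cA[r]$ with $r\le-2$. The vertex $j'$ appears in $M'$ only at levels $\ge m-2\ge1$. The vertex $j$ appears in $M''$ only at levels $\le-1$. Consider the exact sequence
\[ H_0(M')\longrightarrow M\longrightarrow H_0(M''). \]
Every nonzero quotient of $M$ has $S_j$ as a composition factor, so the second map is zero. Every nonzero subobject of $M$ contains $S_{j'}$, so the first map is zero. This is absurd. Hence $m\le2$.
\end{proof}

\subsection{Proof of Theorem~\ref{TwoTilts}}

\begin{thm}\label{TwoTilts}
Let $\Gamma$ be wild. The hearts in $\cD$ are exactly the categories $g(\cA)[s]$, where $g\in\Br$, $s\in\mathbb Z$, and $\cA$ is a tilt of a tilt of $\nil\Lambda$.
\end{thm}

\begin{proof}
All such categories are hearts. For the converse, Theorem~\ref{Main} lets us assume that $\cA\subseteq\cH[0,2]$ with $\cH=\nil\Lambda$. Let $\cF$ be the smallest torsion-free class containing $H_2(Y)$ for all $Y\in\cA$, and let $\cB$ be the upward tilt at $\cF$. By Lemma~\ref{Layers}(1), $H_0(X)$ is torsion for every $X\in\cA$. So \eqref{Up} gives $\cA\subseteq\cB[0,1]$, and $\cA$ is a tilt of $\cB$.
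\end{proof}

\section{Counterexamples}

We now show that two natural strengthenings of Theorem~\ref{Main} fail. In this section $\Gamma$ may be affine or wild. Both examples rest on the following lemma.

\begin{lem}\label{Persist}
Let $M\in\nil\Lambda$ belong to a family of finite dimensional $\Lambda$-modules over an irreducible variety, whose general member is not in $\nil\Lambda$. Then $H_0(M)\ne0$ with respect to every reachable heart.
\end{lem}

\begin{proof}
For any $Y$, the cohomology modules of the cone of the natural map $T_i(Y)\to Y$ are sums of copies of $S_i$. So for $g\in\Br$ and a finite dimensional module $L$, the modules $L$ and $H^0(g^{-1}L)$ have the same composition factors apart from the $S_i$. Thus $\Hom(g\Lambda,L)=H^0(g^{-1}L)$ is nonzero for the general member $L$. The complex $g\Lambda$ is perfect, so the dimension of this space is upper semicontinuous. Hence $H^0(g^{-1}M)\ne0$.
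\end{proof}

\subsection{One tilt is not enough}

\begin{thm}\label{Sharp}
Suppose that $\Gamma$ has two disjoint connected non-Dynkin subdiagrams with no edge between them. Then some heart is not a shift of a tilt of any reachable heart.
\end{thm}

\begin{proof}
Call the subdiagrams $I_+$ and $I_-$, and put $\cH=\nil\Lambda$. The categories $\cF=\cH_{I_+}$ and $\cT=\cH_{I_-}$ are orthogonal. Let $\cB$ be the upward tilt of $\cH$ at $\cF$; it contains $\cT$.

We claim that $\cT$ is the torsion class of a torsion pair in $\cB$. Given $Y\in\cB$, let $T$ be the largest submodule of $H_0(Y)$ lying in $\cT$. By Lemma~\ref{Layers}(2), the inclusion lifts to a map $T\to Y$. Its cone has layers $H_1(Y)\in\cF$ and $H_0(Y)/T$. So the cone lies in $\cB$ and receives no nonzero map from $\cT$, proving the claim. Let $\cA$ be the downward tilt of $\cB$ at $\cT$. It contains $\cF[1]$ and $\cT[-1]$.

Each $I_\pm$ has an affine subgraph. So it supports a simple $\Lambda$-module which is not one of the $S_i$ \cite[Theorem 1.2]{CB}. Scaling all arrows to zero degenerates this module to some $M_\pm\in\cH_{I_\pm}$. By Lemma~\ref{Persist}, the object $M_+[1]\oplus M_-[-1]$ of $\cA$ has nonzero layers at levels $1$ and $-1$ for every reachable heart $\cH'$. So $\cA$ is not contained in any $\cH'[s,s+1]$.
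\end{proof}

\begin{remark}
With this notation, $M_+[3]\oplus M_-$ has no negative self-extensions. By Theorem~\ref{Main} and Lemma~\ref{Persist}, it lies in no heart. This cannot happen in Dynkin type \cite{HW}.
\end{remark}

\subsection{There is no uniform bound in affine type}\label{sec:affine}
Let $\Gamma=\widetilde A_n$. Let $Z=C_1\cup\dots\cup C_n$ be the chain of exceptional curves in the minimal resolution $U$ of the $A_n$ singularity over $k=\mathbb C$. The McKay correspondence \cite{KV} identifies $\cD$ with the category of bounded complexes of coherent sheaves on $U$ supported on $Z$. The skyscraper sheaves $\mathcal O_x$ become a family of $\Lambda$-modules, which are nilpotent exactly for $x\in Z$.

Define an integer valued function $p$ on the points of the scheme $Z$ as follows. At the generic point of $C_i$, put $p=i-1$. At the node $C_i\cap C_{i+1}$, put $p=i$. At every other closed point of $C_i$, let $p$ be $i-1$ or $i$, with both values used. Under specialization from a generic point to a closed point, $p$ increases by $0$ or $1$.

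By \cite{AB}, such a function defines a bounded t-structure of perverse coherent sheaves on each infinitesimal neighborhood of $Z$, compatibly with pushforward. Every object and morphism of $\cD$ comes from one of these neighborhoods, so we obtain a heart $\cA$ in $\cD$. It contains $\mathcal O_x[-p(x)]$ for every closed point $x\in Z$. By Lemma~\ref{Persist}, objects of $\cA$ have nonzero layers at levels $0$ and $-n$ for every reachable heart. So at least $n$ tilts are needed to reach $\cA$ from a shift of a reachable heart.

\begin{thebibliography}{BIRS}

\bibitem[AB]{AB} D.~Arinkin and R.~Bezrukavnikov, \emph{Perverse coherent sheaves}, Mosc. Math. J. \textbf{10} (2010).

\bibitem[BDL]{BDL} A.~Bapat, A.~Deopurkar and A.~Licata, \emph{Spherical objects and stability conditions on 2-CY quiver categories}, Math. Z. \textbf{303} (2023).

\bibitem[BKT]{BKT} P.~Baumann, J.~Kamnitzer and P.~Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. IH\'ES \textbf{120} (2014).

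\bibitem[BT]{BT} C.~Brav and H.~Thomas, \emph{Braid groups and Kleinian singularities}, Math. Ann. \textbf{351} (2011).

\bibitem[BIRS]{BIRS} A.~Buan, O.~Iyama, I.~Reiten and J.~Scott, \emph{Cluster structures for 2-Calabi--Yau categories and unipotent groups}, Compos. Math. \textbf{145} (2009).

\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compos. Math. \textbf{126} (2001).

\bibitem[DST]{DST} W.~Dana, D.~E Speyer and H.~Thomas, \emph{Shard modules}, arXiv preprint, 2023.

\bibitem[HRS]{HRS} D.~Happel, I.~Reiten and S.~Smal\o, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. \textbf{120} (1996).

\bibitem[HW]{HW} W.~Hara and M.~Wemyss, \emph{Spherical and semibrick classifications}, Compos. Math. \textbf{160} (2024).

\bibitem[IU]{IU} A.~Ishii and H.~Uehara, \emph{Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces}, J. Differential Geom. \textbf{71} (2005).

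\bibitem[IR]{IR} O.~Iyama and I.~Reiten, \emph{Fomin--Zelevinsky mutation and tilting modules over Calabi--Yau algebras}, Amer. J. Math. \textbf{130} (2008).

\bibitem[Kac]{Kac} V.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KV]{KV} M.~Kapranov and E.~Vasserot, \emph{Kleinian singularities, derived categories and Hall algebras}, Math. Ann. \textbf{316} (2000).

\bibitem[Miz]{Miz} Y.~Mizuno, \emph{Classifying $\tau$-tilting modules over preprojective algebras of Dynkin type}, Math. Z. \textbf{277} (2014).

\bibitem[OAI]{OAI} OpenAI, \emph{Harmonic heights and the Artin $K(\pi,1)$ conjecture}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem[Pol]{Pol} A.~Polishchuk, \emph{Constant families of t-structures on derived categories of coherent sheaves}, Mosc. Math. J. \textbf{7} (2007).

\bibitem[Shi]{Shi} P.~Shimpi, \emph{Torsion pairs and 3-fold flops}, arXiv preprint, 2025.

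\end{thebibliography}

\end{document}
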